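\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\m}{\mathtt{m}}
\newcommand{\n}{\mathtt{n}}
\newcommand{\td}{\mathtt{t}}
\newcommand{\Elts}{\mathcal{A}}
\newcommand{\Nnf}{\mathcal{N}}
\newcommand{\MD}[1]{\mathcal{M}(#1)}
\newcommand{\obs}{\mathtt{obs}_{\Nnf}}
\newcommand{\Lim}{\mathtt{Lim}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}[1]{\langle #1\rangle}
\newcommand{\subs}[2]{\{#2/#1\}}
\newcommand{\two}{\tfrac12}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\bred}{\to_{\bb}}
\newcommand{\ored}{\to_{\oplus}}
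\newcommand{\sred}{\to_{\mathsf{s}}}
\newcommand{\ured}{\to_{\mathsf{U}}}
\newcommand{\ered}{\to_{\mathsf{E}}}
\newcommand{\xred}{\to_{\mathsf{X}}}
\newcommand{\Red}{\Rightarrow}
\newcommand{\full}{\rightrightarrows_{\mathsf{E}}}
\newcommand{\oi}{\rightsquigarrow}
\newcommand{\Ctx}{\mathsf{C}}
\newcommand{\Surf}{\mathsf{S}}
\newcommand{\Fr}{\mathsf{F}}

\title{Asymptotic Normalization by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic normalization theorem of Faggian and Guerrieri. The theorem says that in the Call-by-Value and Call-by-Name probabilistic $\lam$-calculi, every term has a greatest limit distribution over normal forms, and every run of the unbiased strategy converges to it.

Our proof uses no factorization, confluence or random descent. It shows that no reduction step can raise the probability with which the \emph{worst} run of the strategy reaches a given normal form.
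\end{abstract}

\section{Introduction}

A probabilistic program may have produced a result on some branches while it is still running on others. Its outcome is therefore a \emph{limit}, a subdistribution over normal forms which a reduction sequence approaches but need not reach. When $\beta$-redexes can be fired anywhere, different sequences from the same term may have different limits. One wants to know whether there is a greatest limit, and which redexes to fire in order to obtain it.

Faggian and Guerrieri \cite{FG22} settle both points for the Call-by-Value (CbV) and Call-by-Name (CbN) calculi of Faggian and Ronchi Della Rocca \cite{FR19}. They define a non-deterministic strategy and prove that all its runs converge to the greatest limit. This is the main theorem of \cite[Sect.~5.1]{FG22}, and Theorem~\ref{thm:main} below. We give a new proof of it, for the same calculi and the same strategy, on arbitrary and possibly open terms.

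\paragraph{On the known proof (and what it rests on).}
The proof in \cite{FG22} has two halves. The first shows that some run of the strategy does as well as any given reduction sequence. It starts from two earlier factorization theorems, one for the pure calculus and one for the probabilistic calculus. It derives from them two more factorization theorems, passes to the limit, and transfers the result to runs in which no branch may wait. The second half shows that all such runs have the same limit, using diamond properties and a weighted form of random descent \cite{Fag22}.

\paragraph{The worst run of the strategy.}
Both halves can be replaced by one inequality. Fix a normal form, and let $w(M)$ be the probability of reaching it from $M$ when an adversary makes all the choices that the strategy leaves open. We prove that
\begin{center}
\emph{no reduction step increases the expected value of $w$.}
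\end{center}
So no reduction sequence does better than $w$. By definition, no run of the strategy does worse, and the theorem follows.

To prove the inequality we \emph{project} a step of the strategy over an arbitrary step, instead of reordering sequences. As usual, a $\beta$-step must first be generalized to a relation that is stable under substitution. We use one that fires redexes from the outside in, so that the measure needed for the induction can be read off its derivations.

\paragraph{Content and contributions.}
Section~\ref{sec:pars} recalls probabilistic rewriting. Section~\ref{sec:criterion} proves that a local projection property implies asymptotic normalization; this is the only place where we reason about limits. Section~\ref{sec:calculi} recalls the calculi and the strategy. Section~\ref{sec:proof} verifies the projection property in four elementary lemmas, for CbV and CbN together. From the theory of the $\lam$-calculus we assume only the basic properties of substitution.

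\subsection{Two examples}

Let $I=\lam x.x$ and $V=\lam y.Iy$, and let $\oplus$ denote a fair choice. Both examples can be read in CbV or in CbN.

\begin{example}[Different limits]
For $G=\lam x.(V\oplus xx)$ we have $GG\to V\oplus GG$. A sequence that keeps unfolding $GG$ under $\oplus$ produces nothing. The strategy instead tosses the coin, reduces $V$ to $I$ on one branch, and starts again on the other. Its limit gives probability $1$ to $I$, although no finite stage does.
\end{example}

\begin{example}[Matched and absorbed steps]\label{ex:rank}
The step from $M=(\lam x.zxx)V$ to $M'=(\lam x.zxx)I$ is not a step of the strategy, and it saves time. The strategy takes one step from $M'$ to $zII$, but three from $M$:
\[ M\to zVV\to zIV\to zII. \]
The first of these is \emph{matched} by the step from $M'$, and leaves two pending redexes between $zVV$ and $zII$. The other two are \emph{absorbed}: each fires a pending redex. We shall see that every step of the strategy is of one of these two kinds.
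\end{example}

\section{Probabilistic Abstract Rewriting}\label{sec:pars}

We follow \cite{ADY20,Fag22,FG22}. Let $\Elts$ be a countable set.

\paragraph{Multi-distributions.}
A \emph{multi-distribution} $\m=[p_ia_i]_{i}$ is a finite multiset of elements $a_i\in\Elts$ with weights $p_i\in(0,1]$ such that $\sum_ip_i\le1$. They form the set $\MD\Elts$. We write $[a]$ for $[1a]$, use sums for multiset unions, and write $p\cdot\m$ for $\m$ with its weights multiplied by $p$.

A function $f\colon\Elts\to[0,1]$ extends to multi-distributions by $f(\m)=\sum_ip_if(a_i)$. A relation $R\subseteq\Elts\times\MD\Elts$ extends to multi-distributions by letting \emph{every} element make one step:
\[ [p_ia_i]_i\ \mathrel R\ \textstyle\sum_i p_i\cdot\n_i \qquad\text{if } a_i\mathrel R\n_i\text{ for all } i. \]
We call this the \emph{lifting} of $R$, and denote it by the same symbol. By linearity, an inequality between $f(a)$ and $g(\n)$ that holds whenever $a\mathrel R\n$ also holds between $f(\m)$ and $g(\n)$ whenever $\m\mathrel R\n$. We use this without further mention.

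\paragraph{Reductions and strategies.}
Fix a reduction ${\to}\subseteq\Elts\times\MD\Elts$. An element is \emph{normal} if it has no step, and $\Nnf$ is the set of normal elements. A \emph{strategy} is a relation ${\ered}\subseteq{\to}$ with the same normal elements. It is \emph{finitely branching} if each $a$ has finitely many steps $a\ered\m$. There are two reductions on $\MD\Elts$:
\begin{itemize}
\item the \emph{general reduction} $\Red$ is the lifting of ${\to}\cup\{(a,[a])\mid a\in\Elts\}$, so any element may wait;
\item the \emph{full lifting} $\full$ of the strategy is the lifting of ${\ered}\cup\{(a,[a])\mid a\in\Nnf\}$, so only normal elements wait.
\end{itemize}
We have ${\full}\subseteq{\Red}$, and every multi-distribution has a $\full$-step. All sequences are therefore taken to be infinite. A \emph{run} of the strategy is a $\full$-sequence.

\paragraph{Limits.}
For $u\in\Nnf$, let $\obs(\m)(u)$ be the total weight of $u$ in $\m$. This defines a subdistribution $\obs(\m)$ on $\Nnf$, which can only grow along $\Red$ in the pointwise order. The \emph{limit} of a sequence $(\m_k)_k$ is $\sup_k\obs(\m_k)$. We write $\Lim(\m,\Red)$ and $\Lim(\m,\full)$ for the sets of limits of the $\Red$-sequences and of the runs from $\m$. The greatest element of $\Lim(\m,\Red)$, if there is one, is denoted by $\sem\m$.

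In \cite{FG22}, $\full$ is called \emph{$\obs$-normalizing} for $\Red$ if, for every $\m$, each element of $\Lim(\m,\Red)$ is below an element of $\Lim(\m,\full)$, and each element of $\Lim(\m,\full)$ is maximal in that set. Both conditions hold if $\Lim(\m,\full)=\{\sem\m\}$ for every $\m$.

\section{Strategies and Projection}\label{sec:criterion}

Consider relations ${\rhd_r}\subseteq\Elts\times\MD\Elts$ indexed by a \emph{rank} $r\in\mathbb N$. We write $\rhd$ for their union, and $\rhd_{<r}$ for the union of those of rank less than $r$. Think of $a\rhd_r\n$ as saying that $\n$ is $r$ steps ahead of $a$.

\begin{definition}[Projection]\label{def:proj}
The strategy $\ered$ \emph{projects over} $\rhd$ if the following hold whenever $a\rhd_r\n$.
\begin{enumerate}
\item If $a$ is normal, then $\n=[a]$.
\item Each step $a\ered\m$ is
\begin{itemize}
\item \emph{absorbed}: $\m\rhd_{<r}\n$; or
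\item \emph{matched}: $\n\ered\td$ and $\m\rhd\td$ for some $\td$.
\end{itemize}
\end{enumerate}
\end{definition}

In the matched case the ranks in $\m\rhd\td$ are arbitrary. Note also that $\n\ered\td$ makes every element of $\n$ take a step, so none of them is normal.

\begin{theorem}[Projection criterion]\label{thm:criterion}
Let $\ered$ be a finitely branching strategy for $\to$. Assume that ${\to}\subseteq{\rhd}$ and that $\ered$ projects over $\rhd$. Then for every $\m$, $\sem\m$ is defined and $\Lim(\m,\full)=\{\sem\m\}$.
\end{theorem}

\begin{proof}
Fix $u\in\Nnf$. Let $w_0(a)$ be $1$ if $a=u$ and $0$ otherwise, so that $w_0(\m)=\obs(\m)(u)$. Define the worst probability of reaching $u$ within $k+1$ steps of the strategy by
\[
w_{k+1}(a)=\begin{cases} w_0(a)&\text{if $a$ is normal,}\\ \min\{w_k(\m)\mid a\ered\m\}&\text{otherwise.}\end{cases}
\]
By induction, $w_k\le w_{k+1}\le1$. Let $w=\lim_kw_k$. We record two facts:
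\begin{gather}
\m\full\n\ \text{ implies }\ w_{k+1}(\m)\le w_k(\n);\label{eq:step}\\
\text{each non-normal $a$ has a step $a\ered\m$ with $w(a)=w(\m)$.}\label{eq:worst}
\end{gather}
The first is immediate from the definition. The second holds because finite sums and finite minima commute with limits.

We prove by lexicographic induction on $(k,r)$ that
\begin{equation}\label{eq:claim}
a\rhd_r\n\ \text{ implies }\ w(a)\ge w_k(\n).
\end{equation}
If $a$ is normal, then $\n=[a]$ and there is nothing to prove. Otherwise, take the step $a\ered\m$ given by \eqref{eq:worst}.
\begin{itemize}
\item If it is absorbed, then $w(a)=w(\m)\ge w_k(\n)$ by the induction hypothesis for the same $k$ and smaller ranks.
\item If it is matched, then no element of $\n$ is normal. So $w_0(\n)=0$, which settles the case $k=0$. For $k>0$, the induction hypothesis for $k-1$ and \eqref{eq:step} give $w(a)=w(\m)\ge w_{k-1}(\td)\ge w_k(\n)$.
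\end{itemize}

Since ${\to}\subseteq{\rhd}$, letting $k\to\infty$ in \eqref{eq:claim} shows that $w$ does not increase along $\Red$. Now take any $\Red$-sequence $(\m_k)_k$ and any run $(\n_k)_k$, both from $\m$. We have $w_0(\m_k)\le w(\m_k)\le w(\m)$, and iterating \eqref{eq:step} gives $w_k(\m)\le w_0(\n_k)$. Hence
\[ \sup_k\,\obs(\m_k)(u)\ \le\ w(\m)\ \le\ \sup_k\,\obs(\n_k)(u). \]
As $u$ was arbitrary, the limit of each run is above every element of $\Lim(\m,\Red)$. Runs exist and are $\Red$-sequences, so the limit of each run is the greatest element of that set.
\end{proof}

\section{Probabilistic CbV and CbN \texorpdfstring{$\lambda$}{lambda}-calculi}\label{sec:calculi}

We recall the calculi of \cite{FR19} and the strategy of \cite{FG22}, in a notation that covers CbV and CbN at once.

\paragraph{Syntax.}
The set $\Lambda_\oplus$ of \emph{terms}, taken up to renaming of bound variables, and the \emph{frames} are given by
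\begin{align*}
M,P,Q&::=x\mid\lam x.M\mid MM\mid M\oplus M,\\
\Fr&::=\lam x.\hole{\,}\mid\hole{\,}M\mid M\hole{\,}\mid\hole{\,}\oplus M\mid M\oplus\hole{\,}.
\end{align*}
\emph{Values} are variables and abstractions. The two calculi differ in two parameters:
\begin{center}
\begin{tabular}{l|l|l}
 & \emph{admissible} terms $A,B$ & \emph{surface} frames\\\hline
CbV & values & $\hole{\,}M$ and $M\hole{\,}$\\
CbN & all terms & $\hole{\,}M$ and $\lam x.\hole{\,}$
\end{tabular}
\end{center}
A \emph{context} $\Ctx$ is a composition of zero or more frames, and a \emph{surface context} $\Surf$ is a composition of zero or more surface frames. These are the weak contexts in CbV and the head contexts in CbN. A position in a term is \emph{surface} if the context around it is.

\paragraph{Reductions.}
A \emph{$\bb$-redex} is a term $(\lam x.P)A$ with $A$ admissible, so $\bb$ stands for $\beta_v$ in CbV and for $\beta$ in CbN. A \emph{$\oplus$-redex} is a term $P\oplus Q$. The reduction $\to$ is the union of
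\[
\Ctx\hole{(\lam x.P)A}\bred[\Ctx\hole{P\subs xA}]
\qquad\text{and}\qquad
\Surf\hole{P\oplus Q}\ored[\two\Surf\hole P,\two\Surf\hole Q].
\]
A step is \emph{surface}, written $\sred$, if it fires a redex at a surface position. In particular, all $\oplus$-steps are surface. A $\bb$-step has a single outcome, and we often write $M'$ for $[M']$.

\begin{definition}[Unbiased strategy \cite{FG22}]\label{def:strategy}
The relation $M\ured M'$ is defined inductively. It holds if
\begin{itemize}
\item $M\bred M'$ is a surface step; or
\item $M=\Fr\hole P$ has no surface $\bb$-redex, $P\ured P'$ and $M'=\Fr\hole{P'}$.
\end{itemize}
The relation $M\ered\m$ holds if $M\sred\m$, or if $M$ has no surface step and $M\ured\m$.
\end{definition}

A term has finitely many redexes, so $\ered$ is finitely branching. A term that contains a $\bb$-redex has a $\ured$-step, by induction on the term: either it has a surface $\bb$-redex, or an immediate subterm contains a $\bb$-redex. Hence every non-normal term has an $\ered$-step, and $\ered$ is a strategy for $\to$.

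\section{Asymptotic Normalization for Probabilistic \texorpdfstring{$\lambda$}{lambda}-calculi}\label{sec:proof}

To apply Theorem~\ref{thm:criterion}, we need a relation $\rhd$ that contains both kinds of steps. The $\oplus$-steps can be taken as they are. The $\bb$-steps must be generalized, because the strategy may duplicate their redexes.

\subsection{Outside-in steps}

\begin{definition}[Outside-in step]
The relations $M\oi_rM'$ on terms are defined by four \emph{structural} rules
\[
\frac{}{x\oi_0x}\qquad
\frac{P\oi_rP'}{\lam x.P\oi_r\lam x.P'}\qquad
\frac{P\oi_{r}P'\quad Q\oi_{r'}Q'}{PQ\oi_{r+r'}P'Q'}\qquad
\frac{P\oi_{r}P'\quad Q\oi_{r'}Q'}{P\oplus Q\oi_{r+r'}P'\oplus Q'}
\]
and by the rule
\[
\frac{P\subs xA\oi_rM'\qquad A\text{ admissible}}{(\lam x.P)A\oi_{r+1}M'}\ (\mathit{fire}).
\]
We write $M\oi M'$ when the rank does not matter.
\end{definition}

The rank counts the uses of \emph{fire}. In Example~\ref{ex:rank}, $M\oi_1M'$ and $zVV\oi_2zII$. Unlike parallel reduction, \emph{fire} substitutes before it goes on reducing. So when the strategy fires the same redex, the premise of the rule already gives a step of smaller rank.

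\begin{lemma}[Substitution]\label{lem:subst}\leavevmode
\begin{enumerate}
\item $M\oi_0M$, and $M\bred M'$ implies $M\oi_1M'$.
\item Let $A\oi A'$ with $A$ admissible. Then $A'$ is admissible, and $M\oi M'$ implies $M\subs xA\oi M'\subs x{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The structural rules give $M\oi_0M$. For a $\bb$-step, apply \emph{fire} to $P\subs xA\oi_0P\subs xA$, and rebuild the context with structural rules.

2. Only a structural rule applies to a value, so $\oi$ sends values to values, and $A'$ is admissible. We argue by induction on the derivation of $M\oi M'$. If $M=x$, the claim is $A\oi A'$. The other structural cases are immediate. For \emph{fire}, we have $M=(\lam y.P)B$ and $P\subs yB\oi M'$, with $y$ fresh. The induction hypothesis gives
\[ P\subs xA\subs y{B\subs xA}\ =\ P\subs yB\subs xA\ \oi\ M'\subs x{A'}. \]
Since $B\subs xA$ is admissible, \emph{fire} yields $M\subs xA\oi M'\subs x{A'}$.
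\end{proof}

\begin{lemma}[Shape]\label{lem:shape}
Let $M\oi M'$, where $M$ has no surface $\bb$-redex.
\begin{enumerate}
\item The derivation ends with a structural rule, and $M'$ has no surface $\bb$-redex.
\item If $M$ has no surface step, then neither has $M'$.
\item If $M$ is normal, then $M'=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $M$ is not a $\bb$-redex, so the last rule is structural. The immediate subterms of $M$ at surface positions again have no surface $\bb$-redex. By induction, $M$ and $M'$ therefore have the same surface positions, and the same constructor at each of them.

These constructors determine the surface redexes. Indeed, whether $PQ$ is a $\bb$-redex depends only on the top constructors of $P$ and $Q$ in CbV, and on that of $P$ in CbN, and these are at surface positions whenever $PQ$ is. This proves points 1 and 2. A normal term contains no $\bb$-redex at all, so the whole derivation is structural, which gives point 3.
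\end{proof}

\subsection{Projecting the strategy}

\begin{lemma}[Projection over $\oi$]\label{lem:proj}
Let $\mathsf X\in\{\mathsf s,\mathsf U,\mathsf E\}$. If $M\oi_rM'$ and $M\xred\m$, then one of the following holds:
\begin{itemize}
\item[(a)] $\m=[M_1]$ and $M_1\oi_{r-1}M'$;
\item[(b)] $\m=[p_iM_i]_i$ and $M'\xred[p_iM'_i]_i$, with $M_i\oi M'_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case $\mathsf X=\mathsf s$.} We argue by induction on the derivation of $M\oi_rM'$. The step is at the root or below it, and the last rule is \emph{fire} or structural.
\begin{itemize}
\item \emph{Fire, at the root.} The premise of the rule is (a).

\item \emph{Fire, below the root.} Here $M=(\lam x.P)A$. This case does not arise in CbV, where values have no surface step. In CbN we have $P\sred[p_iP_i]_i$ and $\m=[p_i(\lam x.P_i)A]_i$. Head contexts and redexes are stable under substitution, so $P\subs xA\sred[p_iP_i\subs xA]_i$. Apply the induction hypothesis to this step and the premise $P\subs xA\oi_{r-1}M'$. It gives outside-in steps from the terms $P_i\subs xA$, and applying \emph{fire} to each of them gives (a) or (b) for $M$.

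\item \emph{Structural, at the root.} If $M=P\oplus Q$, then $M'=P'\oplus Q'$ with $P\oi P'$ and $Q\oi Q'$, and (b) holds. If $M=(\lam x.P)A$, then $M'=(\lam x.P')A'$ with $P\oi P'$ and $A\oi A'$. By Lemma~\ref{lem:subst}, $M'$ is a $\bb$-redex and $P\subs xA\oi P'\subs x{A'}$, so (b) holds.

\item \emph{Structural, below the root.} Here $M=\Fr\hole P$ and $M'=\Fr'\hole{P'}$, where $\Fr$ and $\Fr'$ are surface frames of the same form, the step is a surface step of $P$, and $P\oi P'$ is a premise. Apply the induction hypothesis to this premise, and then the same structural rule.
\end{itemize}

\emph{Case $\mathsf X=\mathsf U$.} We argue by induction on the derivation of $M\ured\m$. For a surface $\bb$-step, use the previous case; in (b) the surface step of $M'$ has a single outcome, so it is a $\bb$-step.

Otherwise $M=\Fr\hole P$ has no surface $\bb$-redex, and the step is a $\ured$-step of $P$. By Lemma~\ref{lem:shape}.1, the last rule is structural, so $M'=\Fr'\hole{P'}$ with a premise $P\oi P'$, and $M'$ has no surface $\bb$-redex. Thus every $\ured$-step of $P'$ gives a $\ured$-step of $M'$. Apply the induction hypothesis to $P$, and then the same structural rule.

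\emph{Case $\mathsf X=\mathsf E$.} For a surface step, use the first case. Otherwise $M$ has no surface step, and neither has $M'$ by Lemma~\ref{lem:shape}.2. The $\ered$-steps of both terms are then their $\ured$-steps, and we use the second case.
\end{proof}

\begin{lemma}[Projection over $\ored$]\label{lem:coin}
Assume that $M\ored[\two M_1,\two M_2]$ and $M\sred[p_iL_i]_i$ fire different redex occurrences. Then there are terms $K_{ij}$ such that, for all $i$ and $j$,
\[ L_i\ored[\two K_{i1},\two K_{i2}]\qquad\text{and}\qquad M_j\sred[p_iK_{ij}]_i. \]
\end{lemma}

\begin{proof}
Let $P_1\oplus P_2$ be the first redex and $R$ the second.

In CbV, no surface redex lies strictly inside another redex. So $M=\mathsf D\hole{P_1\oplus P_2,R}$ for a two-hole context $\mathsf D$ in which the paths to the holes cross only applications. Each hole is at a surface position, whatever fills the other. If firing $R$ gives $[p_iR_i]_i$, take $K_{ij}=\mathsf D\hole{P_j,R_i}$.

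In CbN, the surface positions form a single path, which ends at $P_1\oplus P_2$. So $R$ is a $\bb$-redex above it, and $M=\Surf\hole{(\lam x.\Surf'\hole{P_1\oplus P_2})A}$. Firing $R$ has the single outcome $L_1=\Surf\hole{\Surf'\hole{P_1\oplus P_2}\subs xA}$. Take $K_{1j}=\Surf\hole{\Surf'\hole{P_j}\subs xA}$.
\end{proof}

\paragraph{Asymptotic normalization.}
It remains to put the two projections together.

\begin{theorem}[Main; Faggian and Guerrieri \cite{FG22}]\label{thm:main}
In both the CbV and the CbN calculus, for every $\m\in\MD{\Lambda_\oplus}$:
\begin{enumerate}
\item the greatest limit $\sem\m$ exists;
\item a subdistribution is the limit of a $\full$-sequence from $\m$ if and only if it is $\sem\m$.
\end{enumerate}
In particular, $\full$ is $\obs$-normalizing for $\Red$.
\end{theorem}

\begin{proof}
Let $M\rhd_r\n$ hold if $\n=[M']$ and $M\oi_rM'$, or if $r=1$ and $M\ored\n$. By Lemma~\ref{lem:subst}.1, ${\to}\subseteq{\rhd}$. By Theorem~\ref{thm:criterion}, it suffices to check Definition~\ref{def:proj}.

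For $M\oi_rM'$, condition 1 is Lemma~\ref{lem:shape}.3, and condition 2 is Lemma~\ref{lem:proj} with $\mathsf X=\mathsf E$.

For $M\ored\n$, the term $M$ is not normal, and each step $M\ered\m$ is a surface step. If the two steps fire the same redex occurrence, then $\m=\n$, so $\m\rhd_0\n$ and the step is absorbed. Otherwise, let $\td=[\tfrac{p_i}{2}K_{ij}]_{i,j}$ with the notation of Lemma~\ref{lem:coin}. Then $\n\ered\td$ and $\m\rhd_1\td$, so the step is matched.
\end{proof}

\begin{remark}[Left and right variants]
In CbV, \cite{FG22} also allows $\ured$ to be built from left contexts (frames $\hole{\,}M$ and $A\hole{\,}$) or right contexts (frames $M\hole{\,}$ and $\hole{\,}A$) in place of weak ones. The theorem holds for these choices too. One needs, in addition, Lemma~\ref{lem:shape}.1 and the first case of Lemma~\ref{lem:proj} for left (or right) positions, and their proofs are unchanged. Indeed, the constructors at those positions determine the $\bb$-redexes there, and $\oi$ preserves the form of these frames because it sends values to values.
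\end{remark}

\section{Conclusions}

Asymptotic normalization for the probabilistic $\lam$-calculus follows from a local property: each step of the strategy is matched by a step of a term that is further ahead, or it reduces the distance to that term. Taking the worst case over the choices of the strategy then gives completeness and uniqueness of the limit together.

The argument is specific to this theorem in two ways. It does not yield the factorization and random descent properties proved in \cite{FG22}, which have other uses. Also, Theorem~\ref{thm:criterion} is about probabilities, whereas the abstract method of \cite{FG22} allows observations in any $\omega$-cpo, and covers output and B\"ohm trees as well.

\paragraph{Related work.}
The calculi come from \cite{FR19}. The strategy and the statement of Theorem~\ref{thm:main} come from \cite{FG22}, and Lemma~\ref{lem:coin} is the part of the pointed diamond lemma of that paper that involves $\oplus$. To our knowledge, the shortest previous route to the theorem is that of \cite{FG22}, with surface factorization obtained by the modular technique of Accattoli, Faggian and Guerrieri \cite{AFG21}. That technique takes factorization of the pure calculus as given. Faggian, Lopez and Valiron \cite{FLV25} also rely on it in their study of normalization for a quantum $\lam$-calculus.

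Each of our ingredients has a precedent. Proving normalization by projecting over the steps of a strategy, with a decreasing measure, is the method of Sekar and Ramakrishnan \cite{SR93}. It was carried to higher-order rewriting by van Oostrom \cite{vO99} and axiomatized by Bonelli, Kesner, Lombardi and R\'ios \cite{BKLR17}. These works measure a whole finite reduction to normal form. An asymptotic computation need not have one, and we use the function $w$ instead. Condition 2 of Definition~\ref{def:proj} has the shape of a stuttering simulation with a rank, as in Namjoshi \cite{Nam97}. The functions $w_k$ are the usual value iteration for minimal reachability probabilities in a Markov decision process \cite{Put94,BK08}.

The relation $\oi$ is adapted from Kashima's inductive definition of standard reduction \cite{Kas00}, which builds on Xi \cite{Xi99}. We keep only the steps at the root, and never need to compose two $\oi$-steps. Our rank plays the role of the sizes and indices attached to parallel reduction by Plotkin \cite{Plo75} and by Accattoli, Faggian and Guerrieri \cite{AFG19}, who refine Takahashi's method \cite{Tak95}. Their substitution lemmas must keep track of the index, while Lemma~\ref{lem:subst}.2 can ignore it.

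\begin{thebibliography}{99}

\bibitem{AFG19} B.~Accattoli, C.~Faggian and G.~Guerrieri. Factorization and normalization, essentially. In \emph{APLAS 2019}. arXiv:1908.11289.

\bibitem{AFG21} B.~Accattoli, C.~Faggian and G.~Guerrieri. Factorize factorization. In \emph{CSL 2021}, LIPIcs 183. arXiv:2005.01808.

\bibitem{ADY20} M.~Avanzini, U.~Dal Lago and A.~Yamada. On probabilistic term rewriting. \emph{Science of Computer Programming} 185, 2020.

\bibitem{BK08} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BKLR17} E.~Bonelli, D.~Kesner, C.~Lombardi and A.~R\'ios. On abstract normalisation beyond neededness. \emph{Theoretical Computer Science} 672, 2017. arXiv:1412.2118.

\bibitem{Fag22} C.~Faggian. Probabilistic rewriting and asymptotic behaviour: on termination and unique normal forms. \emph{Logical Methods in Computer Science} 18(2), 2022. arXiv:1804.05578.

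\bibitem{FG22} C.~Faggian and G.~Guerrieri. Strategies for asymptotic normalization. In \emph{FSCD 2022}, LIPIcs 228. arXiv:2204.08772.

\bibitem{FLV25} C.~Faggian, G.~Lopez and B.~Valiron. A rewriting theory for quantum $\lambda$-calculus. In \emph{CSL 2025}, LIPIcs 326. arXiv:2411.14856.

\bibitem{FR19} C.~Faggian and S.~Ronchi Della Rocca. Lambda calculus and probabilistic computation. In \emph{LICS 2019}. arXiv:1901.02853.

\bibitem{Kas00} R.~Kashima. A proof of the standardization theorem in $\lambda$-calculus. Research Report C-145, Tokyo Institute of Technology, 2000.

\bibitem{Nam97} K.~S.~Namjoshi. A simple characterization of stuttering bisimulation. In \emph{FSTTCS 1997}.

\bibitem{vO99} V.~van Oostrom. Normalisation in weakly orthogonal rewriting. In \emph{RTA 1999}.

\bibitem{Plo75} G.~D.~Plotkin. Call-by-name, call-by-value and the $\lambda$-calculus. \emph{Theoretical Computer Science} 1(2), 1975.

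\bibitem{Put94} M.~L.~Puterman. \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem{SR93} R.~C.~Sekar and I.~V.~Ramakrishnan. Programming in equational logic: beyond strong sequentiality. \emph{Information and Computation} 104(1), 1993.

\bibitem{Tak95} M.~Takahashi. Parallel reductions in $\lambda$-calculus. \emph{Information and Computation} 118(1), 1995.

\bibitem{Xi99} H.~Xi. Upper bounds for standardizations and an application. \emph{Journal of Symbolic Logic} 64(1), 1999.

\end{thebibliography}
\end{document}
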